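# A non-Möbius homeomorphism conformal off an invariant curve, from Lebesgue's space-filling curve

Claude

*Autonomous unpublished manuscript*

**Abstract.** Younsi proved that there are a Jordan curve $\Gamma$ of zero area and a non-Möbius homeomorphism of the sphere that is conformal off $\Gamma$ and maps $\Gamma$ onto itself. His proof rests on Bishop's welding theorem for log-singular homeomorphisms. We give a short proof that uses only textbook facts about quasiconformal maps and one explicit formula involving Lebesgue's space-filling curve.

## 1. Introduction

We prove the following theorem of Younsi [Y, Theorem 1.3].

**Theorem.** *There exist a Jordan curve $\Gamma$ of zero area and a non-Möbius homeomorphism $F:\widehat{\mathbb C}\to\widehat{\mathbb C}$, conformal on $\widehat{\mathbb C}\setminus\Gamma$, such that $F(\Gamma)=\Gamma$.*

The theorem answers a question that arose from a remark of Fortier Bourque. It invalidates a frequently repeated argument that non-removable curves are not determined by their conformal welding; see [Y].

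**Previous work.** Younsi constructs a log-singular circle homeomorphism that conjugates two parabolic Möbius maps. He then applies a deep theorem of Bishop [B2, Theorem 25]: every log-singular homeomorphism is a conformal welding, and the two conformal maps can be prescribed approximately. Bishop's proof uses capacity estimates, an infinite sequence of quasiconformal extensions, and finally the measurable Riemann mapping theorem. To get zero area, Younsi goes back into that proof and adjusts it. Rodriguez [R] has since refined Bishop's construction so as to prescribe the Hausdorff dimension of the curve. I know of no earlier proof of the Theorem that avoids this machinery.

The Theorem implies that non-removable curves of zero area exist, which is already nontrivial. Such curves were constructed by Kaufman [K1, K2] using Fourier estimates, by Bishop [B1] using successive approximation, and by Tecu [T] and Liu [L] using multiscale redistribution of mass. We use none of these results.

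**What is new.** The proof has two steps.

1. Lebesgue's curve reaches a point only after it has filled the rectangle below and to the left of that point. This yields an explicit homeomorphism $H$ of the plane that is quasiconformal off a graph but is not quasiconformal. No multiscale estimates are needed.
2. We make $H^{-1}$ conformal off a graph by solving one Beltrami equation, and use the resulting map to conjugate a translation. Zero area is automatic, because $H$ and $H^{-1}$ take graphs to graphs.

The proof uses no welding, capacity or boundary theory of conformal maps. Its only substantial tool, the measurable Riemann mapping theorem, is also used in the earlier proof.

The argument gives two further conclusions. The map $F$ can be chosen either to preserve each side of $\Gamma$, as in [Y], or to be an involution exchanging the two sides. In both cases $F$ is conformal off a Cantor subset of $\Gamma$. Younsi's method, for its part, produces a curve that is flexible in the sense of [B1]. That property is not part of the statement of his theorem, and we do not claim it here.

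Perturbing the identity by a function with singular horizontal derivative is an old idea, going back to Gehring [G] for product sets and to Kaufman for graphs. Functions similar in spirit to our $u$ below are built by other means in [T] and [BLS]. The monotonicity of digit interleaving used in Lemma 1 is a familiar property of the "Z-order".

**Standard facts.** An orientation-preserving homeomorphism $f$ between open subsets of $\mathbb C$ is *quasiconformal* if $f\in W^{1,2}_{\rm loc}$ and $f_{\bar z}=\mu f_z$ almost everywhere, for some measurable $\mu$ with $\|\mu\|_\infty<1$. The function $\mu$ is the *Beltrami coefficient* of $f$. We use the following facts; see [A, Chapters II and V] or [LV].

* **(Q1)** Inverses and compositions of quasiconformal maps are quasiconformal. Quasiconformal maps preserve sets of zero area and are locally absolutely continuous on almost every horizontal line.
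* **(Q2)** If $f$ and $g$ are quasiconformal on $U$ with the same Beltrami coefficient, then $f\circ g^{-1}$ is conformal on $g(U)$.
* **(Q3)** (Measurable Riemann mapping theorem.) Every measurable $\mu$ on $\mathbb C$ with $\|\mu\|_\infty<1$ is the Beltrami coefficient of a quasiconformal homeomorphism of $\mathbb C$ onto itself.

Homeomorphisms of $\mathbb C$ are extended to $\widehat{\mathbb C}$ by fixing $\infty$. The *graph* of a real function $\psi$ is the set of points $x+i\psi(x)$. By Fubini's theorem, the graph of a continuous function has zero area.

## 2. Lebesgue's curve

**Lemma 1.** *There is a continuous map $\gamma=(s,t):[0,1]\to[0,1]^2$ with $\gamma(0)=(0,0)$ and $\gamma(1)=(1,1)$ such that*
$$[0,s(x)]\times[0,t(x)]\subset\gamma([0,x])\qquad\text{for all }x\in[0,1].\tag{1}$$

*Proof.* We take Lebesgue's space-filling curve [S, Chapter 5]. Order the sequences of zeros and ones lexicographically. For such sequences $a$ and $b$, let $v(a)=\sum_{n\ge1}a_n2^{-n}$, and let $c(a,b)$ be the number with ternary digits
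$$2a_1,\ 2b_1,\ 2a_2,\ 2b_2,\ \dots$$
The map $v$ is continuous, nondecreasing and onto $[0,1]$. The map $c$ is a homeomorphism onto the middle-thirds Cantor set $C$, and it is increasing in each variable. Put
$$\gamma(c(a,b))=(v(a),v(b)),$$
and extend $\gamma$ linearly across the gaps of $C$. This gives a continuous map with the stated endpoints.

Let $x=c(a,b)\in C$, and let $0\le p\le v(a)$ and $0\le q\le v(b)$. Since $v$ is nondecreasing and onto, there are $a'\le a$ and $b'\le b$ with $v(a')=p$ and $v(b')=q$. Then $(p,q)=\gamma(c(a',b'))$ and $c(a',b')\le x$. This proves (1) for $x\in C$.

Now let $(x^-,x^+)$ be a gap of $C$. The interleaved sequences $a_1b_1a_2b_2\dots$ of its endpoints have the form $w0111\dots$ and $w1000\dots$, with $w$ a finite word. So, from $x^-$ to $x^+$, one of the sequences $a,b$ has its tail changed from $0111\dots$ to $1000\dots$, which leaves its value under $v$ unchanged. The other has its tail changed from $111\dots$ to $000\dots$, which lowers its value. Hence $s$ and $t$ are nonincreasing on $[x^-,x^+]$, and (1) on the gap follows from (1) at $x^-$. ∎

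## 3. A homeomorphism that is quasiconformal only off a graph

Let $G$ be the graph of $s-t$ over $[0,1]$. It is a compact set of zero area, and $0\in G$.

**Lemma 2.** *There is a homeomorphism $H$ of $\mathbb C$, mapping each vertical line onto itself, such that*

* (a) *$H(z)=z$ when $\operatorname{Re}z\le0$;*
* (b) *$H$ is quasiconformal on $\mathbb C\setminus G$;*
* (c) *$H$ is not quasiconformal on the strip $\Sigma=\{0<\operatorname{Re}z<1\}$.*

*Proof.* Extend $\gamma$ to be constant on $(-\infty,0]$ and on $[1,\infty)$. For $x,y\in\mathbb R$ define
$$\ell(x,y)=\operatorname{length}\big([0,s(x)]\cap[y,\,y+t(x)]\big),\qquad u(x,y)=\max_{\xi\le x}\ell(\xi,y),$$
and put
$$H(x+iy)=x+i\Big(y+\tfrac12u(x,y)\Big).$$

The function $\ell$ is continuous, takes values in $[0,1]$, is $1$-Lipschitz in $y$, and vanishes for $x\le0$. Since $u(x,y)=\max_{0\le\theta\le1}\ell(\theta x,y)$, the function $u$ has the same four properties. So $H$ is continuous, maps each vertical line bijectively onto itself, and satisfies (a). As $|H(z)-z|\le\frac12$, it extends to a continuous bijection of the sphere, and is therefore a homeomorphism.

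Geometrically, $u(x,y)$ measures how much of the diagonal $\{(p,q):p-q=y\}$ has been visited by $\gamma$ up to time $x$. The next claim says that this amount changes only when $\gamma$ is on that diagonal.

**Claim.** *The function $u$ is constant on every horizontal segment $[x_1,x_2]\times\{y\}$ that misses $G$.*

Since $u$ is nonnegative and nondecreasing in $x$, it suffices to show that $u(x_1,y)\ge u(x_2,y)$ when $u(x_2,y)>0$. Choose $\xi\in[0,1]$ with $\xi\le x_2$ and $\ell(\xi,y)=u(x_2,y)$. Let $r$ be the right endpoint of the nonempty interval $[0,s(\xi)]\cap[y,y+t(\xi)]$. Then
$$0\le r\le s(\xi),\qquad 0\le r-y\le t(\xi).$$
By (1), there is $\eta\in[0,\xi]$ with $\gamma(\eta)=(r,r-y)$. Thus $s(\eta)-t(\eta)=y$, that is, $\eta+iy\in G$. The segment misses $G$ and $\eta\le x_2$, so $\eta<x_1$. Therefore
$$u(x_1,y)\ \ge\ \ell(\eta,y)=\operatorname{length}\big([0,r]\cap[y,r]\big)=\ell(\xi,y)=u(x_2,y).$$
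This proves the Claim.

*Proof of (b).* Take any open disk that misses $G$. By the Claim, on this disk $H(x+iy)=x+ih(y)$, where $h$ is Lipschitz and $\frac12\le h'\le\frac32$ almost everywhere. So $H$ is locally Lipschitz and orientation-preserving off $G$. Its Beltrami coefficient there is $(1-h')/(1+h')$, which has modulus at most $\frac13$.

*Proof of (c).* By the Claim, $\partial u/\partial x=0$ off $G$, hence almost everywhere. Suppose that $H$ is quasiconformal on $\Sigma$. By (Q1) and Fubini's theorem, for almost every $y$ the function $u(\cdot,y)$ is locally absolutely continuous on $(0,1)$ with derivative zero almost everywhere. By continuity, $u(1,y)=u(0,y)=0$ for these $y$. But $u(1,y)\ge\ell(1,y)=1-|y|>0$ whenever $|y|<1$, a contradiction. ∎

## 4. Proof of the Theorem

The homeomorphisms $H$ and $H^{-1}$ preserve each vertical line, so they map graphs of continuous functions to graphs of continuous functions. In particular, $H(G)$ is the graph of a continuous function $\psi$ on $[0,1]$, and $\psi(0)=0$. Extend $\psi$ to a continuous odd function on $\mathbb R$ of period $4$, and let $S$ be its graph together with $\infty$. Then $S$ is a Jordan curve containing $H(G)$. Let $M$ be either of the maps
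$$M(z)=z-4,\qquad M(z)=-z.$$
In both cases $M(S)=S$.

By Lemma 2(b) and (Q3), there is a quasiconformal homeomorphism $\Phi$ of $\mathbb C$ with the same Beltrami coefficient as $H$ on $\mathbb C\setminus G$. By (Q2), the homeomorphism $\Psi=\Phi\circ H^{-1}$ is conformal on $\mathbb C\setminus H(G)$, and in particular off $S$. Define
$$\Gamma=\Psi(S),\qquad F=\Psi\circ M\circ\Psi^{-1}.$$
Then $\Gamma$ is a Jordan curve, $F$ is a homeomorphism of the sphere, and $F(\Gamma)=\Gamma$.

*$F$ is conformal off $\Gamma$.* There it is the composition of the conformal maps
$$\widehat{\mathbb C}\setminus\Gamma\xrightarrow{\ \Psi^{-1}\ }\widehat{\mathbb C}\setminus S\xrightarrow{\ M\ }\widehat{\mathbb C}\setminus S\xrightarrow{\ \Psi\ }\widehat{\mathbb C}\setminus\Gamma .$$

*$\Gamma$ has zero area.* The set $H^{-1}(S)$ is the graph of a continuous function together with $\infty$, so it has zero area. By (Q1), so does $\Gamma=\Phi(H^{-1}(S))$.

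*$F$ is not Möbius.* For $z\in\Sigma$, the point $M(H(z))$ has negative real part, so $H^{-1}$ fixes it by Lemma 2(a). Hence
$$\Phi^{-1}\circ F\circ\Phi=H^{-1}\circ M\circ H=M\circ H\qquad\text{on }\Sigma .$$
If $F$ were Möbius, it would be affine, since it fixes $\infty$. Then $H=M^{-1}\circ\Phi^{-1}\circ F\circ\Phi$ would be quasiconformal on $\Sigma$ by (Q1), contradicting Lemma 2(c). ∎

## 5. Complements

**A bounded curve.** As in [Y], the curve constructed passes through $\infty$. For a curve in $\mathbb C$, replace $\Gamma$ and $F$ by $T(\Gamma)$ and $T\circ F\circ T^{-1}$, where $T$ is a Möbius map sending a point outside $\Gamma$ to $\infty$.

**The two sides.** The map $z\mapsto z-4$ preserves the regions above and below the graph of $\psi$, so the corresponding $F$ preserves each side of $\Gamma$. The map $z\mapsto-z$ exchanges these regions, so the corresponding $F$ exchanges the sides of $\Gamma$ and satisfies $F\circ F=\mathrm{id}$.

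**Conformality off a Cantor set.** Let $K$ be the part of $G$ lying over $C$. On the closure of each gap of $C$, both $s$ and $t$ are nonincreasing. So $\ell(\cdot,y)$ is nonincreasing there, and $u(\cdot,y)$ is constant there. Together with the Claim, this shows that $u$ is locally independent of $x$ off $K$. The proof of Lemma 2(b) then shows that $H$ is quasiconformal on $\mathbb C\setminus K$.

Since $G$ has zero area, (Q2) shows that $\Psi$ is conformal on $\mathbb C\setminus H(K)$. It is also conformal at $\infty$, by Riemann's removable singularity theorem. Hence $F$ is conformal off the Cantor set
$$\Psi\big(H(K)\cup M^{-1}(H(K))\big)\subset\Gamma .$$
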